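\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,mathtools}
\usepackage[colorlinks]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\numberwithin{equation}{section}

\def\FF{\mathbb{F}}
\def\ZZ{\mathbb{Z}}
\def\QQ{\mathbb{Q}}
\def\VV{\mathbb{V}}
\def\KK{\mathbb{K}}
\def\cA{\mathcal{A}}
\def\cD{\mathcal{D}}
\def\cE{\mathcal{E}}
\def\cH{\mathcal{H}}
\def\cJ{\mathcal{J}}
\def\cK{\mathcal{K}}
\def\cR{\mathcal{R}}
\def\sB{\mathscr{B}}
\def\sfB{\mathsf{B}}
\def\sfC{\mathsf{C}}
\def\sfS{\mathsf{S}}
\def\sfT{\mathsf{T}}
\def\fo{\mathfrak{o}}
\def\fO{\mathfrak{O}}
\def\bc{\mathbf{c}}
\def\be{\mathbf{e}}
\def\bk{\mathbf{k}}
\def\bn{\mathbf{n}}
\def\bt{\mathbf{t}}
\def\bu{\mathbf{u}}
\def\bJ{\mathbf{J}}
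\def\rH{\mathrm{H}}
\DeclareMathOperator{\Deg}{Deg}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\Kos}{Kos}
\DeclareMathOperator{\Frac}{Frac}

\title{Power saving for the mod $p$ homology of cocompact lattices over function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We bound the homology, in the defining characteristic $p$, of the principal congruence subgroups of the norm one group of a division algebra over a global function field. In every degree below the rank we save a fixed power of the level over the trivial bound, uniformly in the coefficient module. This proves L\"uck approximation in characteristic $p$ for these subgroups. It also shows that a Ramanujan complex of Lubotzky--Samuels--Vishne of prime level with $N$ vertices has mod $p$ Betti numbers $O(N^{1-c})$ below the top dimension.
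\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}
\subsection{Motivation}
L\"uck's approximation theorem \cite{Luck1} identifies the growth of rational Betti numbers along a residual chain of finite index subgroups with the $\ell^2$-Betti numbers. The corresponding question for coefficients in $\FF_p$ is discussed in \cite{Luck2}. It has a negative answer for general groups \cite{AOS}. For lattices in semisimple groups, however, the mod $p$ Betti numbers are expected to grow sublinearly in all degrees below the rank, see \cite{BS}. For non-uniform arithmetic lattices in Lie groups this is known below the rational rank \cite{ABFG}, by an argument based on unipotent subgroups. The lattices that come from division algebras contain no such subgroups.\par
Over function fields these lattices are of particular interest, because their congruence subgroups give the Ramanujan complexes of \cite{LSV}. The reduced rational homology of such a complex vanishes below the top dimension \cite{Garland}, but its mod $p$ homology need not vanish \cite{KKL}, and it is used in \cite{EKZ} to construct quantum codes. The purpose of this paper is to show that in the defining characteristic this homology grows sublinearly, and in fact with a power saving.

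\subsection{Main results}\label{subsec:main}
Let $K$ be a global function field of characteristic $p$, let $\infty$ be a place of $K$ with completion $F$, and let $A\subset K$ be the ring of elements that are integral away from $\infty$. Let $D$ be a central division algebra over $K$ and write
\[D\otimes_KF\cong\mathrm{Mat}_{r+1}(D_\infty),\]
where $D_\infty$ is a division algebra. We assume $r\ge1$ and impose no other condition on $D$. Fix an $A$-order $\cD\subset D$, and let $\Gamma$ be a subgroup of finite index in the group of elements of $\cD$ of reduced norm one. Then $\Gamma$ is a cocompact lattice in the group $G\coloneqq\mathrm{SL}_{r+1}(D_\infty)$ of rank $r$, see \cite[\S I.3.2]{Margulis}. For a nonzero ideal $I\subset A$ put $\Gamma(I)\coloneqq\Gamma\cap(1+I\cD)$.

\begin{theo}[Theorem \ref{theo:main}]\label{theo:intro}
There are constants $c,C>0$ such that for every nonzero ideal $I\subset A$, every finite dimensional representation $W$ of $\Gamma(I)$ over a field of characteristic $p$, and every $i<r$,
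\[\dim\rH_i(\Gamma(I),W)\le C\,\frac{[\Gamma:\Gamma(I)]\cdot\dim W}{|A/I|^{c}}.\]
\end{theo}

The index $[\Gamma:\Gamma(I)]$ is bounded by a fixed power of $|A/I|$, so this is also a power saving in the index. It follows that in \emph{all} degrees the normalized mod $p$ Betti numbers of $\Gamma(I)$ converge to the $\ell^2$-Betti numbers of $\Gamma$ at a polynomial rate, and that the same holds for arbitrary finite index subgroups of $\Gamma(I)$ (Corollary \ref{cor:Luck}). The application to Ramanujan complexes is Corollary \ref{cor:Ramanujan}. Our method is specific to the defining characteristic, and we make no attempt to optimize $c$.\par
Here is an outline of the proof. Let $M$ be a direct sum of copies of $\cD$. The group $\Gamma(I)$ acts trivially on $(M/IM)^{\otimes\ell}$, where the tensor product is over $\FF_p$, so we may insert this module into the coefficients. We take $\ell$ proportional to $\log|A/I|$ and filter the module by the order of pole at $\infty$. A tensor whose factors all lie in one hyperplane of $D_\infty^{r+1}$ becomes smaller when we move in the Bruhat--Tits building towards that hyperplane. We show that such tensors resolve the whole tensor power in the first $r$ degrees, with controlled denominators. Moving this resolution through the building gives a homotopy from the identity to an operator that lowers the filtration. After passing to $M/IM$ the homotopy can still be used outside a part of exponentially small relative dimension, and only this part contributes to the homology.

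\subsection{Related work}
In degree one, sublinear growth for quotients of higher rank buildings was proved by Fr\k{a}czyk \cite{Fraczyk} for $\FF_2$ and by Slutsky \cite{Slutsky} for all fields; the latter builds on the work of Fr\k{a}czyk, Mellick and Wilkens \cite{FMW}. These results allow much more general sequences of lattices than ours, but the quantitative saving in \cite{Slutsky} is a power of the injectivity radius, hence logarithmic in the index. For our lattices and $2\le i<r$, we are not aware of any sublinear bound in the literature. The closest analogue of Theorem \ref{theo:intro} is the power saving of Ab\'ert, Bergeron, Fr\k{a}czyk and Gaboriau \cite{ABFG} for principal congruence subgroups of non-uniform lattices such as $\mathrm{SL}_d(\ZZ)$. The results of \cite{CE,BLLS} concern $p$-adic analytic towers and do not apply here.\par
Several ingredients of the proof have known prototypes. For one tensor factor, Proposition \ref{prop:acyclic} is a form of Lusztig's exact complex on the Tits building \cite[Chapter 1]{Lusztig}, and the connectivity of a Tits building also determines the range of degrees in \cite{ABFG}. Lemma \ref{lem:interpolation} uses a version in several variables of the Carlitz basis, see \cite{Conrad}. Chain maps that push a resolution in the direction of a valuation go back to Bieri and Renz \cite{BR}. Rationally acyclic algebraic coefficients are used to study homology growth over number fields in \cite{BV}.

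\subsection{Organization of the article}
The building, the module $M$ and a ring of Laurent series are introduced in \S\ref{sec:prelim}. In \S\ref{sec:acyclic} we prove that the complex of hyperplanes is acyclic below the rank, and in \S\ref{sec:contraction} we use it to construct contracting homotopies. Their coefficients are infinite series; \S\ref{sec:polynomial} replaces them by polynomials. The dimension count and its consequences are in \S\ref{sec:growth}.

\subsection{Notations and conventions}
Unadorned tensor products are over $\FF_p$. The letter $m$ denotes a positive integer that will eventually be large. Constants, including those implied by $O(\cdot)$, may depend on $\Gamma$ and on the choices made in \S\ref{sec:prelim}, but \emph{never on $m$, $I$ or $W$}. Any other dependence is indicated. The letter $C$ denotes a positive integer constant whose value may change from line to line.

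\section{Buildings, modules and degrees}\label{sec:prelim}
\subsection{Review of the building}
Fix a non-constant element $t\in A$, and put $u\coloneqq t^{-1}$, $\fo\coloneqq\FF_p[[u]]$ and $F_0\coloneqq\FF_p((u))$. Then $A$ is a free $\FF_p[t]$-module of finite rank and $F=A\otimes_{\FF_p[t]}F_0$. Let $\deg$ be the negative of the valuation of $D_\infty$, normalized by $\deg t=1$, and let $\fO\subset D_\infty$ be the ring of integers. Put $V\coloneqq D_\infty^{r+1}$ and $L\coloneqq\fO^{r+1}$. Subspaces, hyperplanes and dimensions in $V$ refer to its structure of right $D_\infty$-vector space.\par
We use the description of the building $\sB$ of $G$ by norms \cite{BT}. A point $x\in\sB$ is a function on $V$ of the form
\[\deg_x\Big(\sum_ib_iz_i\Big)=\max_i\,(x_i+\deg z_i),\]
where $(b_1,\dotsc,b_{r+1})$ is a $G$-translate of the standard basis and the $x_i$ are real numbers with sum zero. For a fixed basis these points form an apartment, with the Euclidean metric in the $x_i$. The building is an $r$-dimensional simplicial complex and a CAT(0) space, and $|\deg_xv-\deg_yv|\le d(x,y)$ for $v\ne0$.\par
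Given $x\in\sB$ and a linear hyperplane $H\subset V$, the basis can be chosen so that $b_1,\dotsc,b_r$ span $H$. Let $\phi_H(x)$ be the point with coordinates $(x_1-1,\dotsc,x_r-1,x_{r+1}+r)$. It lies at distance $\lambda\coloneqq\sqrt{r(r+1)}$ from $x$ on the ray towards the vertex at infinity defined by $H$. The distance between asymptotic rays is non-increasing, so
\begin{equation}\label{eq:flow}
d(\phi_Hx,\phi_Hy)\le d(x,y),\qquad\gamma\circ\phi_H=\phi_{\gamma H}\circ\gamma\quad(\gamma\in G).
\end{equation}
See \cite[Chapter 11]{AB} for these facts.

\subsection{Torsion}
Since $\Gamma$ acts properly and cocompactly on $\sB$, it has finitely many conjugacy classes of elements of finite order. A nontrivial element lies in $\Gamma(I)$ for only finitely many $I$. Hence $\Gamma(I)$ is torsion-free for all but finitely many $I$. If $\Gamma_1$ is a normal subgroup of finite index $q$ in a group $\Gamma_2$, the Hochschild--Serre spectral sequence gives
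\begin{equation}\label{eq:HS}
\dim\rH_i(\Gamma_2,W)\le\sum_{s=0}^iq^s\dim\rH_{i-s}(\Gamma_1,W).
\end{equation}
Thus Theorem \ref{theo:intro} for $\Gamma$ follows from the same theorem for a normal subgroup of finite index. \emph{Until \S\ref{subsec:consequences} we assume that $\Gamma$ is torsion-free.}\par
Then $\Gamma$ acts freely on $\sB$. The simplicial chain complex $\sfC$ of $\sB$ over $\FF_p$ is a free resolution of $\FF_p$ over $\FF_p[\Gamma]$. We fix a finite basis $\Sigma=\bigsqcup_j\Sigma_j$ of $\sfC$ consisting of oriented simplices. Fix also $o\in\sB$ and put $|\gamma|\coloneqq d(o,\gamma o)$.

\subsection{The module $M$}
Let $M$ be a nonzero finite direct sum of copies of $\cD$ that is free over $A$; it exists because the class group of $A$ is finite. The group $\Gamma$ acts on $M$ by left multiplication, and we fix a $G$-equivariant identification $M\otimes_AF=V^{g}$. Choose an $A$-basis $\cE_0$ of $M$ and an $\FF_p[t]$-basis of $A$ containing $1$. Their products form an $\FF_p[t]$-basis $\cE\supset\cE_0$ of $M$.\par
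The \emph{degree} of an element of $M\otimes_AF$ is the largest degree of its coordinates in $\cE$. It differs from $\deg_o$ by $O(1)$, where $\deg_x$ is extended to $V^g$ by taking the maximum. Since $|\gamma|$ is bounded away from zero for $\gamma\ne1$, there is $\kappa>0$ such that
\begin{equation}\label{eq:kappa}
\text{the matrix entries of $\gamma\in\Gamma$ in the basis $\cE$ are polynomials of degree at most $\kappa|\gamma|$.}
\end{equation}
We give $\bar M\coloneqq M/IM$ the quotient of the filtration by degree, so that $\gr\bar M$ is a graded $\FF_p[t]$-module.

\begin{lem}\label{lem:quotient}
For each $I$ there is an integer $n_0$ such that $\gr M\to\gr\bar M$ is bijective in degrees $\le n_0$, and the part of $\gr\bar M$ in degrees $>n_0$ has dimension $O(1)$.
\end{lem}
\begin{proof}
Let $e\coloneqq[K:\FF_p(t)]$. If $0\ne\alpha\in I$ has coordinates of degree at most $j$, then
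\[\dim_{\FF_p}A/I\le\dim_{\FF_p}A/\alpha A\le ej+O(1),\]
because the middle term is the degree of the determinant of multiplication by $\alpha$. Since $\dim(A/I)/e=\dim\bar M/|\cE|$, we can take $n_0=\dim\bar M/|\cE|-O(1)$. Both assertions follow.
\end{proof}

\subsection{A ring of Laurent series}
\begin{defi}
For a finite set $J$, let $\Omega_J$ be the ring of series $f=\sum_{\bn\in\ZZ^J}a_\bn\bt^\bn$ over $\FF_p$ in variables $t_a$ ($a\in J$) such that, for every $\bc\in[1,3/2]^J$, the number $\langle\bc,\bn\rangle$ tends to $-\infty$ on the support of $f$. Put
\[\deg_\bc f\coloneqq\max\{\langle\bc,\bn\rangle\mid a_\bn\ne0\}.\]
We have $\deg_\bc(ff')=\deg_\bc f+\deg_\bc f'$. So $\Omega_J$ is a domain and $\deg_\bc$ extends to its fraction field. On this field put $\Deg\coloneqq\sup_\bc\deg_\bc$, where $\bc$ runs over $[1,3/2]^J$.
\end{defi}
The ring $\Omega_J$ is complete for $\Deg$. Until the end of \S\ref{sec:contraction} we take $J=\{1,\dotsc,m\}$ and write
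\[\Omega\coloneqq\Omega_J,\quad\cR\coloneqq\{f\in\Omega\mid\Deg f\le0\},\quad u_a\coloneqq t_a^{-1},\quad\Delta\coloneqq\prod_{a<b}(t_a-t_b),\quad\delta\coloneqq u_1^{m^2}\Delta.\]
The substitution $z\mapsto z(u_a)$ embeds $F_0$ in $\Omega$ and $\fo$ in $\cR$. For an $\fo$-module $U$ we put
\[\Phi(U)\coloneqq\bigotimes_{a=1}^m\big(U\otimes_{\fo,\,u\mapsto u_a}\cR\big),\]
where the outer tensor product is over $\cR$.

\begin{lem}\label{lem:ring}
\begin{enumerate}
\item[(i)] If $i\ne j$, then $u_a^{p^i}-u_b^{p^j}$ is a unit of $\Omega$ for all $a,b$.
\item[(ii)] Let $k\ge0$ be an integer. If $f\in\Delta^{-k}\Omega$ and $\Deg f\le km^2/4$, then $f\in\delta^{-k}\cR$. If $f\in\delta^{-k}\cR$, then $f\in\Delta^{-k}\Omega$ and $\Deg f\le3km^2/2$. In particular $\cR[1/\delta]=\Omega[1/\Delta]$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) If $i<j$, then $\Deg(u_b^{p^j}/u_a^{p^i})\le-p^j+\frac32p^i<0$, so the geometric series converges.\par
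(ii) We have $0\le\deg_\bc\Delta\le\frac34m^2$, hence $-\frac32m^2\le\deg_\bc\delta\le-\frac14m^2$.
\end{proof}

\section{Acyclicity of hyperplane complexes}\label{sec:acyclic}
In this section we show that the modules $\Phi(L\cap H_0\cap\dotsb\cap H_j)$ resolve $\Phi(L)$ in low degrees, up to a power of $\delta$. The essential point is that this power does not depend on $m$.

\subsection{Interpolation}
\begin{lem}\label{lem:interpolation}
For every $N\ge1$ there is a constant $C$, depending only on $N$, such that $\delta^C$ kills the cokernel of the $\cR$-linear map
\[\bigoplus_{z\in\fo}\cR\cdot[z]\longrightarrow\cR^{\{0,\dotsc,N\}^m},\qquad[z]\longmapsto\Big(\prod_az(u_a)^{n_a}\Big)_{\bn}.\]
\end{lem}
\begin{proof}
Choose $j_0$ with $p^{j_0}>Nm$. Let $Z$ be the set of polynomials in $\FF_p[X]$ of degree less than $mj_0$, viewed in $\fo$ through $X\mapsto u$. Put $f_j\coloneqq\prod_a(X-u_a^{p^j})$. Each $z\in Z$ has a unique expansion
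\[z=\sum_{0\le j<j_0}\ \sum_{0\le i<m}\pi_{ij}(z)\,X^if_0\dotsm f_{j-1},\qquad\pi_{ij}(z)\in\FF_p[\bu].\]
Modulo $(u_1,\dotsc,u_m)$, the element $\pi_{ij}(z)$ is the coefficient of $X^{i+mj}$ in $z$. For $\bk=(k_0,\dotsc,k_{m-1})$ with $0\le k_i<p^{j_0}$, write $k_i=\sum_jk_{ij}p^j$ in base $p$, and put $\pi^\bk\coloneqq\prod\pi_{ij}^{k_{ij}}$ and $|\bk|\coloneqq\sum k_i$. By Nakayama's lemma the $\pi^\bk$ form a basis of the module of functions $Z\to\FF_p[[\bu]]$. Let $\mu_\bk\in\bigoplus_{z\in Z}\FF_p[[\bu]]\cdot[z]$ be the dual basis.\par
We next express $\pi_{ij}(z)$ as a polynomial in the $z(u_a)$. Let $Y_1,\dotsc,Y_m$ be variables. Let $G_j$ be the polynomial in $X$ of degree less than $m(j+1)$ that takes the value $Y_a^{p^k}$ at the node $u_a^{p^k}$, for all $a$ and all $k\le j$. Let $\Pi_{ij}\in\Frac(\Omega)[Y]$ be the coefficient of $X^if_0\dotsm f_{j-1}$ in the expansion of $G_j$ as above. For $Y_a=z(u_a)$, the polynomial $G_j$ is the remainder of $z$ modulo $f_0\dotsm f_j$. Therefore $\pi_{ij}(z)=\Pi_{ij}(z(u_1),\dotsc,z(u_m))$. The polynomial $\Pi_{ij}$ has degree at most $p^j$ and has the following two properties.
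\begin{enumerate}
\item[(a)] \emph{Its coefficients satisfy $\Deg\le3mp^j$.} By Lagrange's formula each coefficient is an element of $\FF_p[\bu]$ divided by $\prod_{w'\ne w}(w-w')$, where $w$ is a node and $w'$ runs over the other nodes. The nodes are distinct monomials, so $\deg_\bc(w-w')\ge\deg_\bc w'$. Hence the denominator has $\deg_\bc\ge-\frac32m\sum_{k\le j}p^k\ge-3mp^j$.
\item[(b)] \emph{It lies in $\Omega[Y_1/\Delta_1,\dotsc,Y_m/\Delta_m]$, where $\Delta_a\coloneqq\prod_{b\ne a}(u_a-u_b)$.} Indeed, for $k\le j$,
\[G_j\equiv\sum_a(Y_a/\Delta_a)^{p^k}\prod_{b\ne a}(X-u_b^{p^k})\pmod{f_k}.\]
The $f_k$ are pairwise comaximal in $\Omega[X]$ by Lemma \ref{lem:ring}(i), so the Chinese remainder theorem applies.
\end{enumerate}
Put $\Pi^\bk\coloneqq\prod\Pi_{ij}^{k_{ij}}$. The $\Pi^\bk$ with $|\bk|\le Nm$ have degree at most $Nm$, and they are linearly independent because the $\pi^\bk$ are. Their number is the number of monomials of degree at most $Nm$ in $m$ variables. So they form a basis of the polynomials of degree at most $Nm$, and each such polynomial $\psi$ equals $\sum_{|\bk|\le Nm}\mu_\bk(\psi)\Pi^\bk$. Here $[z]$ acts on $\psi$ by evaluation at $(z(u_a))_a$.\par
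For $\bn\in\{0,\dotsc,N\}^m$, let $\omega_{\bn\bk}$ be the coefficient of $Y^\bn$ in $\Pi^\bk$. Taking for $\psi$ a monomial, we see that $\sum_{|\bk|\le Nm}\omega_{\bn\bk}\mu_\bk$ maps to the standard basis vector indexed by $\bn$. By (a) we have $\Deg\omega_{\bn\bk}\le3Nm^2$. By (b) we have $\omega_{\bn\bk}\in\Delta^{-2N}\Omega$, since $\prod_a\Delta_a$ is a unit times $\Delta^2$. Lemma \ref{lem:ring}(ii) now gives the result with $C=12N$.
\end{proof}

\subsection{Affine hyperplanes}
A \emph{flat} is a nonempty intersection of $L$ with an affine subspace of $V$. It is a coset of a direct summand of $L$, hence an affine space over $\fO$ and also over $\fo$. Its dimension is taken over $\fO$. For a flat $E$, let $\Pol_N(E)$ be the free $\fo$-module of polynomials of degree at most $N$ in $\fo$-affine coordinates on $E$. Put
\[\cA_N(E)\coloneqq\Phi(\Pol_N(E)^\vee),\qquad\cA_N(\varnothing)\coloneqq0.\]
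These modules are covariant in $E$ and form an inverse system in $N\ge1$.\par
Let $\cH$ be a set of affine hyperplanes of $V$. For a finite subset $T\subset\cH$ put $E_T\coloneqq E\cap\bigcap_{H\in T}H$. This set is empty or is a flat of dimension at least $\dim E-|T|$. The usual alternating sums make
\[Q^N_j(E,\cH)\coloneqq\bigoplus_{|T|=j}\cA_N(E_T),\qquad j\ge0,\]
into an inverse system of chain complexes $Q(E,\cH)$. If $\cH=\cH'\sqcup\cH''$, we can filter $Q(E,\cH)$ by $|T\cap\cH''|$. The $k$-th graded piece is
\begin{equation}\label{eq:pieces}
\bigoplus_{T\subset\cH'',\ |T|=k}Q(E_T,\cH'),\qquad\text{with degrees raised by }k.
\end{equation}

\begin{defi}
An inverse system $(U^N)$ of $\cR$-modules, depending on parameters such as $m$, $E$ and $\cH$, is \emph{negligible} if for every $N$ there are $N'\ge N$ and $C$, independent of the parameters, such that $\delta^C$ kills the image of $U^{N'}\to U^N$.\par
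A \emph{grid} on a flat $E$ of dimension $e$ is a family of affine hyperplanes $H_{s,z}$, with $1\le s\le e$ and $z\in\fO$, such that $E\cap H_{s,z}=\{x_s=z\}$ for some $\fO$-affine isomorphism $(x_1,\dotsc,x_e)\colon E\to\fO^e$.
\end{defi}
Negligible systems are stable under subquotients, extensions, and direct sums over the parameters. Only the pieces \eqref{eq:pieces} with $k\le j$ contribute to $\rH_j$. So $\rH_j$ of such a filtered complex is negligible whenever $\rH_j$ of its pieces is.

\begin{lem}\label{lem:grid}
If $\cH$ contains a grid on $E$, then $\rH_j(Q(E,\cH))$ is negligible for $j<\dim E$.
\end{lem}
\begin{proof}
Let $e=\dim E$ and suppose first that $\cH$ is a grid. Identify $\fO$ with $\fo^b$. Replace $\Pol_N(E_T)$ by the module of polynomials of degree at most $N$ in each of the $\fo$-coordinates that are not constant on $E_T$. This module lies between $\Pol_N$ and $\Pol_{beN}$, so $Q^{beN}\to Q^N$ factors through the modified complex. The modified complex is the $e$-th tensor power over $\cR$ of a complex $U_1\to U_0$ in degrees $1$ and $0$, whose differential is the $b$-th tensor power of the map of Lemma \ref{lem:interpolation}. Since $U_0$ is free, multiplication by $\delta^C$ on $U_0$ lifts to $U_1$, for some $C$ depending on $N$ and $b$. Hence multiplication by $\delta^C$ on $U_1\to U_0$ is homotopic to a chain map that vanishes in degree $0$. On the tensor power, $\delta^{eC}$ is then homotopic to a map that vanishes in all degrees less than $e$.\par
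In general we use induction on $e$; for $e=0$ there is nothing to prove. Apply \eqref{eq:pieces} with $\cH'$ a grid on $E$. If $E_T$ is nonempty, then by Nakayama's lemma some subset of the coordinates $x_s$ is a system of coordinates on $E_T$. So $\cH'$ contains a grid on $E_T$. It follows that $Q(E_T,\cH')$ has negligible homology in degrees less than $\dim E_T$: by the first case if $E_T=E$, and by induction otherwise. Since $\dim E_T+|T|\ge e$, the lemma follows.
\end{proof}

\subsection{Linear hyperplanes}
Let $\cH_0$ be the set of linear hyperplanes of $V$. Define a chain complex $P$, augmented to $P_{-1}\coloneqq\Phi(L^g)$, by
\[P_j\coloneqq\bigoplus_{(H_0,\dotsc,H_j)\in\cH_0^{j+1}}\Phi\big((L\cap H_0\cap\dotsb\cap H_j)^g\big),\qquad j\ge0.\]
The differential is the alternating sum of the inclusions obtained by omitting one hyperplane.

\begin{prop}\label{prop:acyclic}
There is a constant $C$ such that $\delta^C$ kills the homology of the augmented complex $P$ in degrees $-1,\dotsc,r-2$.
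\end{prop}
\begin{proof}
Let $\cH$ be the set of all affine hyperplanes, and apply \eqref{eq:pieces} with $E=L$ and $\cH'=\cH_0$. Let $T\subset\cH\setminus\cH_0$ be nonempty, with $L_T\ne\varnothing$. Then $L_T$ lies in a hyperplane that does not contain $0$, so every affine function on $L_T$ is the restriction of a linear form on $V$. Hence $\cH_0$ contains a grid on $L_T$. By Lemma \ref{lem:grid}, the quotient $Q(L,\cH)/Q(L,\cH_0)$ has negligible homology in degrees less than $r+1$, and so does $Q(L,\cH)$. The long exact sequence shows that $\rH_j(Q(L,\cH_0))$ is negligible for $j<r$.\par
For a flat $E$ containing $0$, the decomposition of polynomials into homogeneous parts makes $E$ a direct summand of $\Pol_N(E)^\vee$. This is compatible with inclusions of such flats and with change of $N$. So the constant system with terms $\bigoplus_{|T|=j}\Phi(L_T)$, $T\subset\cH_0$, is a direct summand of $Q(L,\cH_0)$. Its homology in degrees less than $r$ is therefore killed by $\delta^C$. Finally, $\Phi(U^g)$ is naturally a direct sum of copies of $\Phi(U)$, and the alternating and ordered \v Cech complexes are homotopy equivalent. Degree $j$ above corresponds to degree $j-1$ of $P$.
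\end{proof}

\section{Contracting homotopies}\label{sec:contraction}
\subsection{Degrees of tensors and chains}\label{subsec:degrees}
Put
\[\VV\coloneqq M^{\otimes m}\otimes_{\FF_p[\bt]}\Omega[1/\Delta]=\Phi(L^g)[1/\delta].\]
This is a representation of $\Gamma$ over $\Omega[1/\Delta]$, with basis the tensors $\be\in\cE^m$. The complex $P[1/\delta]$ is a complex of $\Gamma$-modules augmented to $\VV$. For $H\in\cH_0$ put $\VV(H)\coloneqq\Phi((L\cap H)^g)[1/\delta]\subset\VV$.\par
By Lemma \ref{lem:ring}(ii), we have $(t_1\dotsm t_m)^k\in\delta^{-C}\cR$ whenever $0\le k=O(m)$. Consequently $\Phi(L^g)$ and the $\cR$-span of $\cE^m$ are each contained in $\delta^{-C}$ times the other, and
\begin{equation}\label{eq:translate}
\gamma P_j\subset\delta^{-C}P_j\qquad\text{for }j\ge-1\text{ and }|\gamma|=O(m).
\end{equation}
For $w\in\VV$ let $\deg_\bc w$ be the maximum of $\deg_\bc$ on its coordinates in $\cE^m$. For $x\in\sB$ choose an $F_0$-basis $(v_s)$ of $V^g$ that is orthogonal for $\deg_x$, and put
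\[\deg_{x,\bc}\Big(\sum f_{s_1\dotso s_m}\,v_{s_1}\otimes\dotsm\otimes v_{s_m}\Big)\coloneqq\max\Big(\deg_\bc f_{s_1\dotso s_m}+\sum_ac_a\deg_xv_{s_a}\Big).\]
This is the tensor product norm, written additively, and it does not depend on the orthogonal basis. The definitions give
\begin{equation}\label{eq:norms}
\deg_{\gamma x,\bc}\gamma w=\deg_{x,\bc}w,\qquad|\deg_{x,\bc}-\deg_{y,\bc}|\le\tfrac32m\,d(x,y),\qquad|\deg_{o,\bc}-\deg_\bc|=O(m).
\end{equation}
Since $\phi_H$ lowers $\deg_x$ by one on $H$, we also have
\begin{equation}\label{eq:contract}
\deg_{\phi_Hx,\bc}w\le\deg_{x,\bc}w-m\qquad\text{for }w\in\VV(H).
\end{equation}
The complex $\sfC\otimes\VV$, with the diagonal action, is a free resolution of $\VV$ over $\Omega[1/\Delta][\Gamma]$. Each chain is uniquely a finite sum
\begin{equation}\label{eq:chain}
y=\sum f_{\gamma,\sigma,\be}\cdot\gamma(\sigma\otimes\be),\qquad\gamma\in\Gamma,\ \sigma\in\Sigma,\ \be\in\cE^m.
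\end{equation}
We call the $f_{\gamma,\sigma,\be}$ the \emph{coefficients} of $y$, and the largest $|\gamma|$ that occurs its \emph{radius}. We define $\deg_\bc y$ and $\Deg y$ as the maxima over the coefficients, and put
\[\|y\|\coloneqq\max\Big(\Deg f_{\gamma,\sigma,\be}+\frac{m|\gamma|}{2\lambda}\Big).\]
For an equivariant linear map, these notions refer to its values on the basis $\sigma\otimes\be$. The radius, $\Deg$ and $\|\cdot\|$ are subadditive under composition.

\subsection{Moving the resolution through the building}
For a set $X\subset\sB$ let $\sfB(X)$ be the standard complex with $\sfB_j(X)=\FF_p[X^{j+1}]$. It is a resolution of $\FF_p$ if $X\ne\varnothing$. Let $\sfT$ be the total complex of $\sfB(\sB)\otimes P[1/\delta]$, augmented to $\VV$.

\begin{lem}\label{lem:lift}
There is an $\Omega[1/\Delta][\Gamma]$-linear chain map $s\colon\sfC_{\le r-1}\otimes\VV\to\sfT$ over the identity of $\VV$ such that all $s(\sigma\otimes\be)$ lie in $\delta^{-C}(\sfB(X)\otimes P)$, where the finite set $X$ and the constant $C$ do not depend on $m$.
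\end{lem}
\begin{proof}
Let $s$ be the identity in degree $-1$, and suppose it has been constructed in degrees less than $j$, where $0\le j\le r-1$. Let $\sigma\in\Sigma_j$. For $j>0$, the boundary of $\sigma\otimes\be$ is a sum of terms $\pm\gamma(\sigma'\otimes\gamma^{-1}\be)$, with $\gamma$ in a fixed finite set. By \eqref{eq:translate}, after enlarging $X$ and $C$, the element $\delta^Cs(\partial(\sigma\otimes\be))$ is a cycle of degree $j-1$ in the augmented complex $\sfB(X)\otimes P$. The same is true for $j=0$. This complex is homotopy equivalent to the augmented complex $P$. By Proposition \ref{prop:acyclic}, the cycle becomes a boundary after multiplication by a bounded power of $\delta$. This defines $s(\sigma\otimes\be)$.
\end{proof}

\begin{lem}\label{lem:push}
There is an equivariant linear chain endomorphism $\Theta$ of $\sfC_{\le r-1}\otimes\VV$ over the identity of $\VV$, of radius $O(m)$ and with coefficients in $\delta^{-C}\cR$, such that $\|\Theta\|\le-m^2$.
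\end{lem}
\begin{proof}
Write the differential of $\sfT$ as $\partial=\partial'+\partial''$, where $\partial'$ comes from $\sfB(\sB)$. Let $w$ lie in the summand of $P[1/\delta]$ indexed by $(H_0,\dotsc,H_j)$, and write $\phi=\phi_{H_0}$. Define
\begin{align*}
\Psi_0\big((x_0,\dotsc,x_i)\otimes w\big)&\coloneqq(\phi x_0,\dotsc,\phi x_i)\otimes w,\\
\chi\big((x_0,\dotsc,x_i)\otimes w\big)&\coloneqq\sum_{k=0}^i(-1)^k(\phi x_0,\dotsc,\phi x_k,x_k,\dotsc,x_i)\otimes w.
\end{align*}
These maps are equivariant by \eqref{eq:flow}, and $1-\Psi_0=\partial'\chi+\chi\partial'$. Hence
\[\Psi\coloneqq1-\partial\chi-\chi\partial=\Psi_0+\Psi_1,\qquad\Psi_1\coloneqq-\partial''\chi-\chi\partial'',\]
is a chain endomorphism of $\sfT$ over the identity of $\VV$.\par
Both $\Psi_0$ and $\Psi_1$ send a term $(x_0,\dotsc,x_i)\otimes w$ to a sum of terms with the same vector $\pm w$. Each new point is an old point or its image under some $\phi_H$ with $w\in\VV(H)$. By \eqref{eq:flow} and \eqref{eq:contract}:
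\begin{itemize}
\item $\Psi_0$ does not increase the diameter of the tuple of points, and lowers $\max_k\deg_{x_k,\bc}w$ by at least $m$;
\item $\Psi_1$ increases the diameter by at most $2\lambda$, does not increase $\max_k\deg_{x_k,\bc}w$, and lowers the degree in $P$ by one.
\end{itemize}
Expand $\Psi^ns(\sigma\otimes\be)$ accordingly. In a nonzero term the operator $\Psi_1$ occurs at most $r-1$ times. By Lemmas \ref{lem:lift} and \ref{lem:ring}(ii), we obtain a sum of terms $(y_0,\dotsc,y_i)\otimes w$ with $w\in\delta^{-C}\Phi(L^g)$ and
\[\mathrm{diam}\{y_0,\dotsc,y_i\}=O(1),\qquad d(o,y_0)\le\lambda n+O(1),\qquad\deg_{y_0,\bc}w\le O(m^2)-mn.\]
The constants do not depend on $n$ or $\bc$.\par
Choose an equivariant map $\sB\to\Gamma$, $x\mapsto\gamma_x$, with $d(x,\gamma_xo)$ bounded. Choose also an equivariant augmentation preserving chain map from the standard resolution $\FF_p[\Gamma^{\bullet+1}]$ to $\sfC$. Together they give a chain map $\beta\colon\sfB(\sB)\to\sfC$. Tuples in $\Gamma$ of given length and bounded diameter form finitely many orbits. So for our tuples, $\beta(y_0,\dotsc,y_i)$ is a combination of simplices $\gamma\sigma'$ with $\sigma'\in\Sigma$ and $d(\gamma o,y_0)=O(1)$.\par
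Let $\beta'\colon\sfT\to\sfC\otimes\VV$ be the tensor product of $\beta$ with the augmentation of $P[1/\delta]$, and put $\Theta\coloneqq\beta'\Psi^ns$. Then $\Theta(\sigma\otimes\be)$ is a combination of terms $\gamma(\sigma'\otimes\gamma^{-1}w)$. In each of them $|\gamma|\le\lambda n+O(1)$, and $\deg_\bc\gamma^{-1}w\le O(m^2)-mn$ by \eqref{eq:norms}. Thus $\|\Theta\|\le O(m^2)-mn/2$. Take for $n$ a large constant multiple of $m$. The assertion on the coefficients follows from \eqref{eq:translate}.
\end{proof}

\begin{prop}\label{prop:contraction}
There is a constant $C_1$ with the following property. For every integer $b\ge1$ there are equivariant linear maps $h\colon\sfC_j\otimes\VV\to\sfC_{j+1}\otimes\VV$, for $0\le j<r$, such that
\[\|h\|\le C_1m^2,\qquad\|1-\partial h-h\partial\|\le-bm^2\quad\text{in degrees less than }r.\]
Moreover $h$ has radius at most $N_bm$ and coefficients in $\Delta^{-N_b}\Omega$, where the integer $N_b$ depends on $b$ but not on $m$.
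\end{prop}
\begin{proof}
We first construct $h'$ with $1-\Theta=\partial h'+h'\partial$, of radius $O(m)$ and with coefficients in $\delta^{-C}\cR$, by induction on the degree. For $x=\sigma\otimes\be$, the chain $x-\Theta x-h'\partial x$ is a reduced cycle. It is supported in a ball of radius $O(m)$ about $o$, and by \eqref{eq:translate} it lies in $\sfC\otimes\delta^{-C}\Phi(L^g)$. Balls in $\sB$ are contractible, so it bounds a chain in the same group, supported in a ball whose radius is larger by $O(1)$. Let $h'(x)$ be this chain. By \eqref{eq:translate} its coefficients have the required form.\par
Lemma \ref{lem:ring}(ii) gives $\|h'\|\le C_1m^2$. Put $h\coloneqq h'(1+\Theta+\dotsb+\Theta^{b-1})$. Then $\|h\|\le\|h'\|$ and $1-\partial h-h\partial=\Theta^b$.
\end{proof}

\section{Homotopies with polynomial coefficients}\label{sec:polynomial}
The maps of Proposition \ref{prop:contraction} cannot be reduced modulo $I$. In this section we truncate their coefficients and clear denominators. We work with $\ell>m$ tensor factors and use all choices of $m$ factors at once, so that the denominators have few common zeros.

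\subsection{Additional tensor factors}
Put $\varepsilon\coloneqq\min(1,1/(3\kappa\lambda))$ and $\ell\coloneqq m+\lfloor\varepsilon m\rfloor$. From now on $\bt=(t_1,\dotsc,t_\ell)$ and $\Omega=\Omega_{\{1,\dotsc,\ell\}}$. Put
\[\cK\coloneqq\sfC\otimes M^{\otimes\ell},\qquad\KK\coloneqq\cK\otimes_{\FF_p[\bt]}\Frac(\Omega).\]
Coefficients, radius and degrees of chains are defined as in \eqref{eq:chain}.\par
Let $\cJ$ be the set of $m$-element subsets of $\{1,\dotsc,\ell\}$. For $J\in\cJ$ let $\Delta_J$ be the product of the $t_a-t_{a'}$ over $a<a'$ in $J$. Apply the map $h$ of Proposition \ref{prop:contraction} to $\sfC$ and the factors indexed by $J$, and the identity to the other factors. This gives an equivariant linear map $h_J$ on $\KK$, of radius at most $N_bm$, with coefficients in $\Delta_J^{-N_b}\Omega_J[t_a\mid a\notin J]$. In a term $\gamma(\sigma\otimes\cdot)$ of the image of a basis element, the other factors are acted on by $\gamma^{-1}$. By \eqref{eq:kappa} this adds at most $\frac32\kappa|\gamma|\varepsilon m\le m|\gamma|/(2\lambda)$ to $\Deg$. Therefore, in degrees less than $r$,
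\begin{equation}\label{eq:hJ}
\Deg h_J\le C_1m^2,\qquad\Deg(1-\partial h_J-h_J\partial)\le-bm^2.
\end{equation}

\subsection{Truncation}
For an integer $R\ge0$, let $\tau_R$ be the $\FF_p$-linear operator on $M^{\otimes\ell}\otimes_{\FF_p[\bt]}\Omega$ that deletes all terms $\bt^\bn\be$ in which some $n_a$ is less than $-R$. Only finitely many terms of a series remain, so the image is $(t_1\dotsm t_\ell)^{-R}M^{\otimes\ell}$. We let $\tau_R$ act on chains as $1\otimes\tau_R$. It commutes with $\partial$ and does not increase the radius, but it is not equivariant.\par
Put $\theta\coloneqq1/(4r)$. For $0\le j\le r$, let $\Deg_j$ be the supremum of $\deg_\bc$ over $\bc\in[1+j\theta,3/2]^\ell$.

\begin{lem}\label{lem:truncation}
Let $y\in\KK$ have radius at most $\theta R/(3\kappa)$, and let $0\ne\psi\in\FF_p[\bt]$ be such that $\psi y$ has coefficients in $\Omega$. Then for $0\le j<r$,
\[\Deg_{j+1}\big(\psi^{-1}\tau_R(\psi y)\big)\le\Deg_jy.\]
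\end{lem}
\begin{proof}
Consider a monomial $\bt^\bn\gamma(\sigma\otimes\be)$ of $\psi y$, and put $S\coloneqq\{a\mid n_a<-R\}$. Its image under $\tau_R$ is $\gamma(\sigma\otimes\gamma^{-1}\tau_R\gamma\,\bt^\bn\be)$. The operator $\gamma^{-1}\tau_R\gamma$ acts on each tensor factor separately. By \eqref{eq:kappa}, it fixes the factors outside $S$ and raises the exponent in each factor of $S$ by at most $2\kappa|\gamma|$.\par
Let $\bc\in[1+(j+1)\theta,3/2]^\ell$, and obtain $\bc'$ from $\bc$ by subtracting $\theta$ from the coordinates in $S$. Every exponent $\bn'$ in the image satisfies
\[\langle\bc,\bn'\rangle\le\langle\bc,\bn\rangle+3\kappa|\gamma||S|\le\langle\bc',\bn\rangle+(3\kappa|\gamma|-\theta R)|S|\le\deg_{\bc'}(\psi y)\le\deg_\bc\psi+\Deg_jy.\]
The last step uses $\deg_{\bc'}\psi\le\deg_\bc\psi$, which holds because $\psi$ is a polynomial.
\end{proof}

\subsection{Gluing}
The complex $\cK$ is free over $A^{\otimes\ell}[\Gamma]$ on the elements $\sigma\otimes\be$ with $\be\in\cE_0^\ell$. The matrix entries of $\partial$ in this basis are sums of elements $\pm(\alpha_1\otimes\dotsm\otimes\alpha_\ell)\gamma$, where $\gamma$ and the $\alpha_a$ lie in fixed finite sets. We enlarge the second set so that it contains the chosen basis of $A$. Since $\ell\le2m$, there is a constant $C_2$ such that
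\begin{equation}\label{eq:C2}
\text{$\partial$, and multiplication by any such $\alpha_1\otimes\dotsm\otimes\alpha_\ell$, raise $\deg_\bc$ by at most $C_2m$.}
\end{equation}
Let $\sfS$ be the oriented chain complex over $\FF_p$ of the full simplex with vertex set $\cJ$. Its basis in degree $s$ consists of the subsets $\bJ\subset\cJ$ with $s+1$ elements. Let $\iota\colon\cK\otimes\sfS\to\cK$ be the chain map given by the augmentation of $\sfS$. Given nonzero polynomials $f_J\in\FF_p[\bt]$, put $f_\bJ\coloneqq\prod_{J\in\bJ}f_J$ and consider the subcomplex
\[\cK^+\coloneqq\bigoplus_{\bJ\ne\varnothing}f_\bJ\cK\otimes\bJ\subset\cK\otimes\sfS.\]
We extend $\deg_\bc$ to $\cK\otimes\sfS$ by taking the maximum over the components.

\begin{prop}\label{prop:gluing}
There are nonzero polynomials $f_J\in\FF_p[t_a\mid a\in J]$, of degree $O(m)$ in each variable, and $A^{\otimes\ell}[\Gamma]$-linear maps $\eta\colon\cK^+_j\to\cK_{j+1}$ for $0\le j<r$, such that $\Xi\coloneqq\iota-\partial\eta-\eta\partial$ satisfies
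\[\deg_\bc\Xi y<\deg_\bc y-rC_2m\]
for all nonzero $y\in\cK^+_j$ with $j<r$ and all $\bc\in[5/4,3/2]^\ell$.
\end{prop}
\begin{proof}
Put $C_3\coloneqq C_1+C_2$ and fix an integer $b>rC_3+(r+1)C_2$. Let $R$ be a large constant multiple of $m$, specified below. We first construct $\eta\colon(\cK\otimes\sfS)_j\to\KK_{j+1}$ by induction on $j$. Let $x=\sigma\otimes\be\otimes\bJ$, with $\be\in\cE_0^\ell$, be a free generator of total degree $j$. Put
\[\psi\coloneqq\prod_{J\in\bJ}\Delta_J^{(j+1)N_b},\qquad t_\bJ\coloneqq\prod_{a\in\bigcup\bJ}t_a.\]
We shall arrange that:
\begin{enumerate}
\item[(a)] $\eta x$ and $\Xi x$ lie in $\psi^{-1}t_\bJ^{-R}\cK$;
\item[(b)] they have radius $O(m)$, with a constant independent of $R$;
\item[(c)] $\Deg_{j+1}\eta x\le(j+1)C_3m^2$ and $\Deg_{j+1}\Xi x\le((j+1)C_3-b)m^2$.
\end{enumerate}
Put $w\coloneqq\iota x-\eta\partial x$, so that $\partial w=\Xi\partial x$. Choose $J\in\bJ$ and define
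\[\eta x\coloneqq\psi^{-1}\tau_R(\psi h_Jw).\]
The boundary $\partial x$ involves only generators with index $\bJ'\subset\bJ$. By (a) in degree $j-1$, both $\psi w$ and $\psi h_Jw$ have coefficients in $\Omega$ and contain no negative power of $t_a$ for $a\notin\bigcup\bJ$. Moreover $\tau_R(\psi w)=\psi w$. So $\eta x$ is defined, (a) holds, and
\[\Xi x=w-\partial\eta x=\psi^{-1}\tau_R(\psi y),\qquad\text{where }y\coloneqq w-\partial h_Jw=(1-\partial h_J-h_J\partial)w+h_J\Xi\partial x.\]
The radii of $h_Jw$ and $y$ are $O(m)$ independently of $R$, which gives (b). We fix $R$ so that Lemma \ref{lem:truncation} applies to these chains in all degrees $j<r$. By \eqref{eq:C2} and (c) in degree $j-1$,
\[\Deg_jw\le(jC_3+C_2)m^2,\qquad\Deg_j\Xi\partial x\le(jC_3+C_2-b)m^2.\]
Now \eqref{eq:hJ} and Lemma \ref{lem:truncation} give (c). We extend $\eta$ by $A^{\otimes\ell}[\Gamma]$-linearity, and the induction is complete.\par
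Put $f_J\coloneqq\Delta_J^{rN_b}\prod_{a\in J}t_a^R$. By (a), the maps $\eta$ and $\Xi$ send $\cK^+$ into $\cK$. Let $\bc\in[5/4,3/2]^\ell$. By (c) and \eqref{eq:C2}, the value of $\Xi$ on $\sigma\otimes\be\otimes\bJ$, for any $\be\in\cE^\ell$, has
\[\deg_\bc\le(rC_3+C_2-b)m^2<-rC_2m.\]
These elements form a basis over $\FF_p[\bt][\Gamma]$, so the required inequality follows by linearity.
\end{proof}

\section{Growth of homology}\label{sec:growth}
Fix $I$ and put $n\coloneqq\dim_{\FF_p}\bar M$. Fix $\bc\in[5/4,3/2]^\ell$ with coordinates linearly independent over $\QQ$, and give $\bar M^{\otimes\ell}$ the quotient of the filtration by $\deg_\bc$. The associated graded module is $(\gr\bar M)^{\otimes\ell}$, with its grading by $\ZZ^\ell$.

\subsection{Koszul homology}
Let $\Kos$ be the Koszul complex over $\FF_p[\bt]$ of the polynomials $f_J$ of Proposition \ref{prop:gluing}, with differential $\mathrm d$. The module $\Kos_s$ has a basis $[\bJ]$ indexed by the $s$-element subsets of $\cJ$. We give $[\bJ]$ the degree $\deg_\bc f_\bJ$. Then
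\[\overline{\Kos}\coloneqq\bar M^{\otimes\ell}\otimes_{\FF_p[\bt]}\Kos\]
is a filtered complex of finite dimensional spaces.

\begin{lem}\label{lem:Koszul}
There is a constant $\nu>0$ such that the following holds for $1\le m\le\nu n$ and $0\le s<r$. The cycles of $\overline{\Kos}_s$ contain a subspace $Y_s$ of codimension at most $2^{-m}n^\ell$, on which there is a linear map $\xi\colon Y_s\to\overline{\Kos}_{s+1}$ with $\mathrm d\xi=1$ that does not increase the degree.
\end{lem}
\begin{proof}
Choose homogeneous elements of $\gr\overline{\Kos}_{s+1}$ that map to a basis of the image of $\gr\mathrm d$, and lift them to $\overline{\Kos}_{s+1}$. On the span of the lifts, $\mathrm d$ is injective and preserves the degree. Let $Y_s$ be the image of this span and let $\xi$ be the inverse. Since $\dim\ker\mathrm d\le\dim\ker\gr\mathrm d$, the codimension of $Y_s$ in the cycles is at most $\dim\rH_s(\gr\overline{\Kos})$. It remains to bound this number.\par
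The complex $\gr\overline{\Kos}$ is the Koszul complex on $(\gr\bar M)^{\otimes\ell}$ of the leading monomials $\bt^{\bn_J}$ of the $f_J$. The vector $\bn_J$ is supported in $J$, and its entries are at most some $R'=O(m)$. This complex is graded by $\ZZ^\ell$. Let $n_0$ be as in Lemma \ref{lem:quotient}, and let $\bn$ be a multidegree.\par
Suppose that there is $J\in\cJ$ with $(r+1)R'\le n_a\le n_0$ for all $a\in J$. By Lemma \ref{lem:quotient}, multiplication by $\bt^{\bn_J}$ from multidegree $\bn-\bn_J$ to multidegree $\bn$ is bijective in homological degrees at most $r$. It is also homotopic to zero. Hence $\rH_s$ vanishes in multidegree $\bn$.\par
Otherwise, at least $\ell-m+1$ of the $n_a$ lie outside this interval. Fix a homogeneous basis of $\gr\bar M$. Every basis tensor that occurs in multidegree $\bn$ and homological degree $s$ then has at least $\ell-m+1$ factors of degree less than $(r+1)R'$ or greater than $n_0-rR'$. By Lemma \ref{lem:quotient}, at most $C_4m$ basis vectors of $\gr\bar M$ have such a degree, for a constant $C_4$. There are at most $2^{\ell s}$ choices for $\bJ$ and at most $2^\ell$ choices for the positions of these factors. If $C_4m\le n$, we obtain
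\[\dim\rH_s(\gr\overline{\Kos})\le2^{\ell(s+1)}\Big(\frac{C_4m}{n}\Big)^{\ell-m+1}n^\ell\le\Big(4^r\Big(\frac{C_4m}{n}\Big)^{\varepsilon}\Big)^mn^\ell.\]
Choose $\nu$ with $4^r(C_4\nu)^\varepsilon\le1/2$.
\end{proof}

\subsection{The main theorem}
\begin{theo}\label{theo:main}
Let $\Gamma$ be torsion-free. For every finite dimensional representation $W$ of $\Gamma(I)$ over a field of characteristic $p$ and every $i<r$,
\[\dim\rH_i(\Gamma(I),W)\le2^{-\lfloor\nu n\rfloor}\,|\Sigma|\,[\Gamma:\Gamma(I)]\dim W,\qquad\text{where }n=\mathrm{rank}_A(M)\log_p|A/I|.\]
Consequently Theorem \ref{theo:intro} holds for every $\Gamma$ as in \S\ref{subsec:main}.
\end{theo}
\begin{proof}
Put $m\coloneqq\lfloor\nu n\rfloor$. The bound is trivial if $m=0$, so assume $m\ge1$. Let $\widetilde W$ be the representation of $\Gamma$ induced from $W$, and consider the double complex
\[X_{j,s}\coloneqq\big(\widetilde W\otimes\sfC_j\otimes\overline{\Kos}_s\big)_\Gamma=\bigoplus_{\sigma\in\Sigma_j}\widetilde W\otimes\overline{\Kos}_s,\]
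filtered through the last factor. Its differentials $\partial$ and $\mathrm d$ commute, and $\partial$ raises the degree by at most $C_2m$. The group $\Gamma(I)$ acts trivially on $\bar M$. So Shapiro's lemma gives
\begin{equation}\label{eq:Shapiro}
\rH_i(X_{\bullet,0})=\rH_i(\Gamma(I),W)\otimes\bar M^{\otimes\ell}.
\end{equation}
The map $y\otimes[\bJ]\mapsto f_\bJ y\otimes\bJ$ identifies the total complex of $\cK\otimes_{\FF_p[\bt]}\Kos_{\ge1}$, with degrees lowered by one, with $\cK^+$. It preserves $\deg_\bc$, and $\iota$ corresponds to $\mathrm d\colon\Kos_1\to\Kos_0$. The maps of Proposition \ref{prop:gluing} are $A^{\otimes\ell}[\Gamma]$-linear. They therefore induce maps from the total complex $X^+$ of $X_{\bullet,\ge1}$, shifted in the same way, to $X_{\bullet,0}$. These satisfy $\iota-\Xi=\partial\eta+\eta\partial$ in degree $i$, and $\Xi$ lowers the degree by more than $rC_2m$.\par
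For $s<r$, Lemma \ref{lem:Koszul} gives a subspace $Y_{j,s}$ of the $\mathrm d$-cycles in $X_{j,s}$ on which $\xi$ is defined. Its codimension is at most $2^{-m}n^\ell|\Sigma_j|\dim\widetilde W$. Given a cycle $z\in X_{i,0}$, put $y_0\coloneqq z$. For $s=0,\dotsc,i$, provided that $y_s\in Y_{i-s,s}$, put
\[z_{s+1}\coloneqq\xi y_s,\qquad y_{s+1}\coloneqq\partial z_{s+1}.\]
Then $\mathrm dy_{s+1}=\partial y_s=0$. Hence the cycles $z$ for which all these steps can be taken form a subspace $U$, whose codimension in the space of all cycles is at most $2^{-m}n^\ell|\Sigma|\dim\widetilde W$.\par
For $z\in U$ and suitable fixed signs, $z^+\coloneqq z_1\pm z_2\pm\dotsb\pm z_{i+1}$ is a cycle of degree $i$ in $X^+$. It depends linearly on $z$, and
\[\iota z^+=z,\qquad\deg_\bc z^+\le\deg_\bc z+iC_2m.\]
So $z-\Xi z^+=\partial\eta z^+$ is a boundary. If $z\ne0$, then $\deg_\bc\Xi z^+<\deg_\bc z$, and this boundary is nonzero. Thus $U$ embeds in the space of boundaries, and
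\[\dim\rH_i(X_{\bullet,0})\le2^{-m}n^\ell|\Sigma|\dim\widetilde W.\]
Comparing with \eqref{eq:Shapiro} and dividing by $n^\ell$ proves the bound. The last assertion follows from \eqref{eq:HS}.
\end{proof}

\subsection{Consequences}\label{subsec:consequences}
We no longer assume that $\Gamma$ is torsion-free.

\begin{cor}\label{cor:Luck}
There are $c,C>0$ such that for all but finitely many $I$, every finite index subgroup $\Gamma'\subset\Gamma(I)$ and every $i\ge0$,
\[\left|\frac{\dim\rH_i(\Gamma',\FF_p)}{[\Gamma:\Gamma']}-b_i^{(2)}(\Gamma)\right|\le\frac{C}{|A/I|^c}.\]
\end{cor}
\begin{proof}
By \cite{Garland} and \cite{Luck1}, we have $b_i^{(2)}(\Gamma)=0$ for $i\ne r$ and $b_r^{(2)}(\Gamma)=(-1)^r\chi(\Gamma)$. For $i<r$, apply Theorem \ref{theo:intro} to $W=\FF_p[\Gamma(I)/\Gamma']$. If $\Gamma(I)$ is torsion-free, the homology of $\Gamma'$ vanishes above degree $r$. The case $i=r$ then follows from $\chi(\Gamma')=[\Gamma:\Gamma']\chi(\Gamma)$.
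\end{proof}

Let $d$ be the degree of $D$, and let $\Lambda\subset D^\times/K^\times$ be commensurable with the image of $\Gamma$. For all but finitely many prime ideals $I$ there is a reduction map $\Lambda\to\mathrm{PGL}_d(A/I)$, whose kernel $\Lambda(I)$ is torsion-free. The Ramanujan complexes of prime level in \cite{LSV} are of the form $\Lambda(I)\backslash\sB$.

\begin{cor}\label{cor:Ramanujan}
There are $c,C>0$, depending on $\Lambda$, such that for these prime ideals $I$ and all $i<r$,
\[\dim\rH_i(\Lambda(I)\backslash\sB,\FF_p)\le CN_I^{1-c},\]
where $N_I$ is the number of vertices of $\Lambda(I)\backslash\sB$.
\end{cor}
\begin{proof}
After shrinking $\Gamma$ we may assume that it embeds in $\Lambda$. For almost all prime ideals $I$ we have $\cD/I\cD\cong\mathrm{Mat}_d(A/I)$, and an element of $\Gamma\cap\Lambda(I)$ reduces to a scalar matrix of determinant one. Hence $\Gamma(I)$ has index at most $d[\Lambda:\Gamma]$ in $\Lambda(I)$, and its normal core in $\Lambda(I)$ also has bounded index. Corollary \ref{cor:Luck}, applied to this core, and \eqref{eq:HS} bound the dimension by $O(N_I|A/I|^{-c})$. Since $N_I=O(|A/I|^{d^2})$, the result follows after decreasing $c$.
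\end{proof}

\end{document}
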